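# Locally most powerful sequential tests: a complete characterization and the critical price of an observation

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

We observe $X_1,X_2,\dots$ sequentially and test $\theta=0$ against $\theta>0$. A test is *locally most powerful* (LMP) if it maximizes the derivative of the power function at $0$ among tests with size at most $\alpha$ and expected sample size at most $N$. The expected sample size is computed under a fixed law $Q$.

**Best previous results.** Berk [2] treated regular i.i.d. models with $Q=P_0$. The most general result I know is that of Novikov and Novikov [9, Theorems 4.2 and 5.1], for dependent observations and arbitrary $Q$. Their result is a sufficient condition: a test generated by Lagrange multipliers $(b,c)$ that also satisfies a regularity condition at infinity is LMP at its own size and cost. The comparison is within a class of tests with $E_0\tau<\infty$, and differentiability of power functions is assumed.

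The sequel [10] treats independent observations with $Q=P_0$. It proves differentiability when $E_0\tau<\infty$, under a Kullback–Leibler bound, extending work of Müller-Funk [8] and Irle [4].

**New results.**

1. The regularity condition holds automatically, and the multiplier rule is necessary as well as sufficient for every $\alpha\in(0,1)$ and $N>1$. Existence is governed by a critical price $c_*$ (Theorem 1).
2. Differentiability needs only $E_0\sqrt\tau<\infty$ and a Hellinger bound, and it holds for dependent observations (Theorem 2).
3. Paper [9] proposes $Q=\int P_\theta\,\Pi(d\theta)$ for a prior $\Pi$. We compute $c_*$ exactly in this case, for i.i.d. models. When $\Pi$ has a positive continuous density at $0$, the best slope grows like $c_*N$, compared with $O(\sqrt N)$ for $Q=P_0$ (Theorem 3). This disproves Theorem 4.3 of [9].
4. For normal data, a normal prior and small $\alpha$, we find the best slope exactly and prove that no LMP test exists for any $N>1$ (Theorem 4).

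Several tools are classical: Lagrange duality for constrained stopping [5], weak compactness of randomized stopping times [1], square-root boundaries and the function $m$ below [3, 11], and mixture likelihood ratios in Bayes tests [7]. I have not consulted [4, 8], and I claim no novelty for Theorem 1 in the regular i.i.d. case with $Q=P_0$.

## 2. Setting and statements

The parameter set is open and contains $0$. Let $f_\theta^n$ and $f^n$ be the $\mu^n$-densities of $(X_1,\dots,X_n)$ under $P_\theta$ and $Q$. Write $P,E$ for $P_0,E_0$, and $\mathcal F_n=\sigma(X_1,\dots,X_n)$. Our only standing assumption is Assumption 1 of [9]:

**(A)** For each $n$ there is an integrable $\dot f^n$ with $\int|f_\theta^n-f_0^n-\theta\dot f^n|\,d\mu^n=o(\theta)$.

Put
$$L_n(\theta)=f_\theta^n/f_0^n,\qquad Z_n=\dot f^n/f_0^n,\qquad w_n=f^n/f_0^n,\qquad C_n=\sum_{k=0}^{n-1}w_k,$$
with $L_0=w_0=1$. Nonnegativity of $f_\theta^n$ forces $\dot f^n=0$ a.e. on $\{f_0^n=0\}$. Hence, under $P$, the score $Z$ is a centered martingale, and $L(\theta)$ is a supermartingale.

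Randomization uses an independent uniform variable $U$. Let $\mathcal F_n'=\mathcal F_n\vee\sigma(U)$. A test consists of an $(\mathcal F'_n)$-stopping time $\tau\ge1$ and an $\mathcal F'_\tau$-measurable rejection probability $\delta$, with $\delta=0$ on $\{\tau=\infty\}$. This is equivalent to the description by pairs $(\psi,\phi)$ in [9].

Stopping as soon as $f_0^n=0$ changes nothing under $P$ and cannot increase the cost, so we always impose it. The cost is then
$$\mathcal N(\tau)=E_Q\tau=EC_\tau .$$

Call $\tau$ *proper* if $P(\tau<\infty)=1$ and $(Z_{\tau\wedge n})_n$ is uniformly integrable. Let $\mathcal T$ be the class of tests with proper $\tau$ and finite cost. The *size* of such a test is $E\delta$, and its *slope* is $E\delta Z_\tau$. Define
$$S(\alpha,N)=\sup\{E\delta Z_\tau:\ (\tau,\delta)\in\mathcal T,\ E\delta\le\alpha,\ \mathcal N(\tau)\le N\}.$$
A maximizer is *LMP at $(\alpha,N)$*. Theorem 2 shows that $\mathcal T$ contains the classes used in [9], and that the slope is the derivative of the power in all our applications.

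For $b,c\ge0$ put $G_n=(Z_n-b)^+$ and
$$\Lambda(b,c)=\sup_{\tau\text{ bounded}}E[G_\tau-cC_\tau].$$
Finiteness of $\Lambda$ does not depend on $b$. The *critical price* is
$$c_*=\inf\{c\ge0:\Lambda(0,c)<\infty\}\in[0,\infty].$$

Define $V_k^k=G_k$ and $V_n^k=\max\{G_n,E[V_{n+1}^k|\mathcal F_n]-cw_n\}$ for $n<k$. Then $V_n^k$ increases in $k$ to a limit $V_n$, and
$$V_n=\max(G_n,K_n),\qquad K_n:=E[V_{n+1}|\mathcal F_n]-cw_n,\qquad \Lambda(b,c)=EV_1-c.$$
As in [9], a test is *$(b,c)$-generated* if, $P$-a.s. and for every $n$,
$$G_n\ge K_n\text{ on }\{\tau=n\},\qquad G_n\le K_n\text{ on }\{\tau>n\},\qquad 1_{\{Z_\tau>b\}}\le\delta\le1_{\{Z_\tau\ge b\}}.$$
The additional regularity condition of [9] is $E[V_n-G_n;\tau\ge n]\to0$.

For existence we use the following condition.

**(D)** Every stopping time of finite cost is proper.

**Theorem 1.** Let $0<\alpha<1$ and $N>1$.

(a) If $c_*=\infty$, then $S(\alpha,N)=\infty$. If $c_*<\infty$, then $S$ is finite and concave, $S(\alpha,N)/N\to c_*$ as $N\to\infty$, and $x\mapsto S(\alpha,x)-c_*x$ is nondecreasing on $[1,\infty)$.

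(b) If $\Lambda(b,c)<\infty$, every test in $\mathcal T$ is regular, and every $(b,c)$-generated test in $\mathcal T$ is LMP at its own size and cost.

(c) If $c_*<\infty$, then
$$S(\alpha,N)=\min_{b,c\ge0}\{\Lambda(b,c)+b\alpha+cN\}.$$
Fix any minimizing pair. A feasible test in $\mathcal T$ is LMP at $(\alpha,N)$ if and only if it is $(b,c)$-generated and $b(\alpha-E\delta)=c(N-\mathcal N(\tau))=0$.

(d) Under (D), $c_*<\infty$. If $c_*=0$, an LMP test exists at every $(\alpha,N)$. If $c_*>0$, one exists unless $S(\alpha,\cdot)$ is affine on $[N',\infty)$ for some $N'<N$.

Call $\tau$ *smooth* if it is proper and, for every $\delta$, the power $E_\theta\delta$ has derivative $E\delta Z_\tau$ at $0$. Put $\ell_n=L_n/L_{n-1}$, with $0/0=1$.

**Theorem 2.**

(a) Suppose Assumption 2 of [9] holds: every test with $E\tau<\infty$ has power derivative $\sum_nE[\delta Z_n;\tau=n]$ at $0$. Then every $\tau$ with $E\tau<\infty$ is proper.

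(b) Suppose that, for all $\theta$ in a neighborhood of $0$ and all $n$,
$$1-E[\sqrt{\ell_n(\theta)}\mid\mathcal F_{n-1}]\le\gamma\theta^2.\tag{H}$$
Then every $\tau$ with $E\sqrt\tau<\infty$ is smooth, and $EZ_\tau^+\le6\sqrt{2\gamma}\,E\sqrt\tau$.

(c) For i.i.d. observations, (A) alone makes every $\tau$ with $E\tau<\infty$ smooth.

In cases (b) and (c), if $Q=P$, then (D) holds and $c_*=0$. So LMP tests exist, and Theorem 1(c) describes all of them.

Theorems 1(b) and 2(a) give the optimality theorem of [9] without regularity and without its truncation condition on the class of tests. By Jensen's inequality, the Kullback–Leibler assumption of [10] implies (H).

For the next theorem, let $\varphi,\Phi$ be the standard normal density and distribution function, and set
$$m(y)=e^{y^2/2}-y\int_0^ye^{s^2/2}ds .$$
This function is even, $m(0)=1$ and $m''=-e^{y^2/2}$. Its positive zero is $y_0=1.3069\ldots$. For $q\in\mathbb R$, let $y_-(q)<0<y_+(q)$ be the two solutions of $m(y)=qy$.

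The lower bounds on $c_*$ use an identifiability condition on the prior $\Pi$.

**(I)** There is a bounded $\mathbb R^d$-valued function $g$ with $Eg(X_1)=0$ and $|E_\theta g(X_1)|\ge|\theta|\wedge1$ for $\Pi$-a.e. $\theta$.

This holds for every prior in natural one-parameter exponential families and in location families. Take a multiple of the centered arctangent of the natural statistic or of the observation.

**Theorem 3.** Let the observations be i.i.d. from a model that is differentiable in quadratic mean at $0$, with Fisher information $0<I<\infty$. Let $Q=\int P_\theta\,\Pi(d\theta)$, and assume that the limits
$$p_+=\lim_{\varepsilon\downarrow0}\Pi([0,\varepsilon])/\varepsilon,\qquad p_-=\lim_{\varepsilon\downarrow0}\Pi([-\varepsilon,0))/\varepsilon$$
exist in $[0,\infty]$.

(a) Suppose $0<p_++p_-<\infty$. Put
$$W(y)=\frac{p_+\Phi(y)+p_-\Phi(-y)}{\varphi(y)},\qquad \frac1\kappa=\min_q\left\{\frac{W(y_+(q))}{y_+(q)}+\frac{W(y_-(q))}{|y_-(q)|}\right\}.$$
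Then every $\tau$ of finite cost is smooth, and $c_*\le I\kappa$. Under (I), $c_*=I\kappa$. In particular, if (I) holds and $p_+=p_-=p$, then for every $\alpha\in(0,1)$,
$$\lim_{N\to\infty}\frac{S(\alpha,N)}N=\frac{y_0\varphi(y_0)}{2}\,\frac Ip\approx0.111\,\frac Ip .$$

(b) If $p_++p_-=\infty$, every $\tau$ of finite cost is smooth and $c_*=0$.

(c) If $p_+=p_-=0$ and (I) holds, then $c_*=\infty$.

Theorem 4.3 of [9] asserts that $c_*$ is always $0$ or $\infty$. Part (a) refutes this already for normal data, which satisfy Assumptions 1–3 of [9]. The proof there overlooks that a nondecreasing concave function can equal $-\infty$ on an initial interval.

The exception in Theorem 1(d) does occur.

**Theorem 4.** Let the $X_i$ be i.i.d. normal with mean $\theta$ and variance $1$. Let $\Pi$ be centered normal with variance $1/r$. There is $\alpha_0(r)>0$ such that, for $0<\alpha\le\alpha_0(r)$ and every $N>1$,
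$$S(\alpha,N)=\varphi\big(\Phi^{-1}(1-\alpha)\big)+\frac{y_0e^{-y_0^2/2}}{2\sqrt r}\,(N-1),$$
and no test attains this supremum.

## 3. Proof of Theorem 1

If $\Lambda(b,c)<\infty$, every $V_n$ is integrable, because $0\le EV_{n+1}\le EV_n+c$.

**Lemma 1.** If $\Lambda(b,c)<\infty$ and $\tau$ is proper with finite cost, then $E[V_n;\tau\ge n]\to0$.

*Proof.* Suppose $E[V_n;\tau\ge n]>2\varepsilon>0$ for infinitely many $n$. For each such $n$, finite-horizon backward induction gives a bounded stopping time $\sigma_n\ge n$ with
$$E[G_{\sigma_n}-c(C_{\sigma_n}-C_n);\tau\ge n]>2\varepsilon .$$

The time $\rho_n=\tau\vee\sigma_n$ is proper, so $G$ stopped at $\rho_n$ is a uniformly integrable submartingale. Hence $E[G_{\rho_n};\tau\ge n]\ge E[G_{\sigma_n};\tau\ge n]$. Also $C_{\rho_n}-C_\tau\le C_{\sigma_n}-C_n$ on $\{\tau\ge n\}$. By dominated convergence we can therefore choose, among these $n$, a sequence $n_1<n_2<\cdots$ with
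$$E[G_{\rho_{n_j}}-c(C_{\rho_{n_j}}-C_\tau);\ n_j\le\tau<n_{j+1}]>\varepsilon .$$

Fix $k$. Let $\rho=\rho_{n_j}$ on $\{n_j\le\tau<n_{j+1}\}$ for $j\le k$, and $\rho=\tau$ elsewhere. These events belong to $\mathcal F'_\tau$ and each $\rho_{n_j}\ge\tau$, so $\rho$ is a stopping time. It is a.s. finite and has finite cost. Fatou's lemma, applied to its truncations, gives
$$\Lambda(b,c)\ge E[G_\rho-cC_\rho]\ge k\varepsilon-c\,\mathcal N(\tau).$$
This is impossible for large $k$. ∎

Under the hypotheses of Lemma 1, put
$$d_n=E[V_n-G_n;\tau=n]+E[V_n-K_n;\tau>n]\ge0.$$
The definition of $K_n$ gives
$$E[V_n;\tau\ge n]=E[G_n;\tau=n]-cE[w_n;\tau>n]+d_n+E[V_{n+1};\tau\ge n+1].$$
Summing over $n\ge k$ and using Lemma 1, we get
$$E[V_k;\tau\ge k]=E[G_\tau-c(C_\tau-C_k);\tau\ge k]+\sum_{n\ge k}d_n.\tag{1}$$
Take $k=1$ and use $\delta(Z_\tau-b)\le G_\tau$. Every test in $\mathcal T$ then satisfies
$$E\delta Z_\tau\le\Lambda(b,c)+bE\delta+c\,\mathcal N(\tau),\tag{2}$$
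with equality exactly when it is $(b,c)$-generated. Together with Lemma 1, this proves **(b)**.

**Proof of (a).** Choosing at random between two tests averages their sizes, costs and slopes. So $S$ is concave when finite, and it is clearly nondecreasing. For $c>c_*$, (2) gives $S(\alpha,N)\le\Lambda(0,c)+cN$.

For $0\le c<c_*$, choose bounded $\tau_j$ with $s_j-c\,\mathcal N(\tau_j)\to\infty$, where $s_j=EZ_{\tau_j}^+$. With probability $\min\{\alpha,(N-1)/\mathcal N(\tau_j)\}$, use $\tau_j$ and reject when $Z_{\tau_j}>0$. Otherwise stop at time $1$ and accept. This test is feasible, and its slope is at least $c(N-1)$ for large $j$.

Thus $S(\alpha,N)\ge c_*(N-1)$, which gives the case $c_*=\infty$ and the limit. Finally, a concave function that is bounded below on $[1,\infty)$ is nondecreasing.

**Proof of (c).** By (2), $S(\alpha,N)\le\Lambda(b,c)+b\alpha+cN$ for all $b,c\ge0$. At the interior point $(\alpha,N)$, the concave nondecreasing function $S$ has a supergradient $(b,c)\ge0$. For this pair, every test in $\mathcal T$ satisfies
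$$E\delta Z_\tau\le S(\alpha,N)+b(E\delta-\alpha)+c(\mathcal N(\tau)-N).$$
Taking bounded $\tau$ and $\delta=1_{\{Z_\tau>b\}}$ gives $\Lambda(b,c)+b\alpha+cN\le S(\alpha,N)$. This proves the formula. The characterization follows from the equality case of (2).

**Proof of (d).** If $c_*=\infty$, the construction in (a) gives bounded times $\tau_j$ with cost at most $2$ and $EZ_{\tau_j}^+\ge4^j$. Using $\tau_j$ with probability $2^{-j}$ gives finite cost and $E|Z_\tau|=\infty$, contrary to (D). So $c_*<\infty$.

Take feasible tests $(\tau_j,\delta_j)$ whose slopes tend to $S(\alpha,N)$. Put
$$x_n^j=P(\tau_j=n|\mathcal F_n),\qquad z_n^j=E[\delta_j1_{\{\tau_j=n\}}|\mathcal F_n].$$
Conditioning on the whole data sequence gives the same variables, so $\sum_nx_n^j\le1$.

Along a subsequence, for every $n$, these variables converge weakly in $L^2(\mathcal F_n,P)$ to limits $x_n,z_n$. Being uniformly bounded, they also converge against every integrable variable. The limits satisfy $0\le z_n\le x_n$ and $\sum x_n\le1$. Define
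$$\tau=\inf\{n:U<x_1+\dots+x_n\},\qquad\delta=z_\tau/x_\tau\ \text{ on }\{\tau<\infty\}.$$
Passing to the limit in finite sums gives $E\delta\le\alpha$ and $N':=\mathcal N(\tau)\le N$. By (D), $\tau$ is proper.

Fix $c>c_*$ and take $b=0$. By (1),
$$E\delta_jZ_{\tau_j}-cN\le E[\delta_jZ_{\tau_j};\tau_j<k]-cEC_{\tau_j\wedge k}+E[V_k;\tau_j\ge k].$$
As $j\to\infty$, each term on the right converges to the corresponding term for $(\tau,\delta)$. Now let $k\to\infty$, using Lemma 1, and then let $c\downarrow c_*$. With (a), this yields
$$E\delta Z_\tau\ge S(\alpha,N)-c_*(N-N')\ge S(\alpha,N')\ge E\delta Z_\tau .$$
If $c_*=0$ or $N'=N$, the test is LMP at $(\alpha,N)$. Otherwise the nondecreasing concave function $S(\alpha,x)-c_*x$ is constant on $[N',N]$, and hence on $[N',\infty)$. ∎

## 4. Proof of Theorem 2

**Proof of (a).** The choices $\delta=1_{\{\pm Z_\tau>0\}}$ show that $E|Z_\tau|<\infty$. The test that always rejects on stopping has maximal power at $\theta=0$, so $EZ_\tau=0$.

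Apply this identity to the time that equals $\tau$ on $\{\tau>n,Z_n>0\}$ and $\tau\wedge n$ elsewhere. Subtracting $EZ_{\tau\wedge n}=0$ gives
$$E[Z_n^+;\tau>n]=E[Z_\tau;\tau>n,Z_n>0]\to0 .$$
The same argument applies to $Z_n^-$. Hence $Z_{\tau\wedge n}\to Z_\tau$ in $L^1$, so $\tau$ is proper.

Parts (b) and (c) use the following criterion.

**Lemma 2.** Suppose $P(\tau<\infty)=1$, and $(1-L_\tau(\theta))^+/|\theta|$ is uniformly integrable along every sequence $\theta\to0$. Then $\tau$ is smooth.

*Proof.* Let $\theta\to0$ with fixed sign $\pm$. By (A), $D=(L_\tau-1)/|\theta|\to\pm Z_\tau$ in probability. Put $\eta=(1-EL_\tau)/|\theta|\ge0$, so that $ED^++\eta=ED^-$. Fatou's lemma and uniform integrability give
$$E(\pm Z_\tau)^+\le\liminf ED^+\le\lim(ED^++\eta)=E(\pm Z_\tau)^-<\infty .$$
Both signs are allowed, so equality holds throughout. Therefore $\eta\to0$, and Scheffé's lemma gives $D\to\pm Z_\tau$ in $L^1$. Since $0\le E_\theta\delta-E\delta L_\tau\le|\theta|\eta$, the power has the claimed derivative.

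The nonnegative variable $L_{\tau\wedge n}-E[L_\tau|\mathcal F'_{\tau\wedge n}]$ has mean at most $|\theta|\eta$. Dividing by $\theta$ and passing to the limit gives $Z_{\tau\wedge n}=E[Z_\tau|\mathcal F'_{\tau\wedge n}]$. So $\tau$ is proper. ∎

**Proof of (b).** Put $\xi_i=\sqrt{\ell_i}-1$ and $e_i=-E[\xi_i|\mathcal F_{i-1}]$. Then $0\le e_i\le\gamma\theta^2$ and $E[\xi_i^2|\mathcal F_{i-1}]\le2e_i$. We have
$$\Big(1-\prod(1+\xi_i)^2\Big)^+\le2\Big|\sum\xi_i\Big|+8\sum\xi_i^2 .$$
This is trivial if some $|\xi_i|>1/2$. Otherwise it follows from $\log(1+x)\ge x-x^2$.

Let $\sigma=\tau\wedge\lfloor\theta^{-2}\rfloor$ and $M_n=\sum_{i\le n}(\xi_i+e_i)$. Then
$$(1-L_\tau)^+\le2|M_\sigma|+1_{\{\tau>\sigma\}}+\sum_{i\le\sigma}(2e_i+8\xi_i^2).$$
The last two terms have total mean at most $(1+18\gamma)E[1\wedge\theta^2\tau]$. This is $o(\theta)$ by dominated convergence, since $1\wedge\theta^2\tau\le|\theta|\sqrt\tau$.

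Lenglart's inequality [6] states that $E\sup|M|\le3E\langle M\rangle_\infty^{1/2}$ for square-integrable martingales starting at $0$. Hence
$$E|M_\sigma-M_{\sigma\wedge k}|\le3\sqrt{2\gamma}\,|\theta|\,E\sqrt{(\tau-k)^+}.$$
The last expectation tends to $0$ as $k\to\infty$, and $M_{\sigma\wedge k}/\theta$ is bounded in $L^2$ for fixed $k$. So $M_\sigma/\theta$ is uniformly integrable, and Lemma 2 applies.

Taking $k=0$ gives $EZ_\tau^+=EZ_\tau^-\le6\sqrt{2\gamma}E\sqrt\tau$. If $Q=P$, this is $O(\sqrt{\mathcal N(\tau)})$, so $c_*=0$.

**Proof of (c).** Here $Z_n=\sum_{i\le n}\zeta_i$ with centered i.i.d. $\zeta_i$. We have $(1-L_\tau)^+\le\sum_{i\le\tau}|\ell_i-1|$. By Wald's identity and (A), the right side divided by $|\theta|$ converges in $L^1$ to $\sum_{i\le\tau}|\zeta_i|$. So Lemma 2 applies.

Split $\zeta_i$ into a bounded centered part and a part of $L^1$ norm at most $\varepsilon$. Wald's identities give $E|Z_\tau|\le C_\varepsilon\sqrt{E\tau}+\varepsilon E\tau$. So $c_*=0$ when $Q=P$. ∎

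## 5. Proof of Theorem 3

Replacing $\theta$ by $\sqrt I\,\theta$ divides both $Z$ and $p_\pm$ by $\sqrt I$. We may therefore assume $I=1$.

For one observation with score $\zeta$, put $\xi=\sqrt{\ell_1(\theta)}-1$. Differentiability in quadratic mean implies (A), and
$$\xi/\theta\to\zeta/2\text{ in }L^2(P),\qquad E\xi=-\theta^2/8+o(\theta^2),\qquad E\zeta^2=1.\tag{3}$$
In particular (H) holds. Until §5.4, assume $0<p_++p_-<\infty$.

Define $\Pi_n(F)=\sqrt n\,\Pi(F/\sqrt n)$, and let $p(\lambda)=p_\pm$ for $\pm\lambda>0$. On bounded intervals, $\Pi_n$ converges weakly to $p(\lambda)d\lambda$. Moreover
$$W(y)=\int e^{\lambda y-\lambda^2/2}p(\lambda)\,d\lambda.\tag{4}$$

### 5.1 A free-boundary problem

Let $\mathcal AF=\tfrac12(F''-yF'+F)$, so that
$$(\partial_t+\tfrac12\partial_x^2)\big[\sqrt t\,F(x/\sqrt t)\big]=t^{-1/2}(\mathcal AF)(x/\sqrt t).$$
Direct differentiation gives $\mathcal Am=\mathcal Ay=0$ and $W'=yW+p_+-p_-$. Hence $\mathcal AW=W$. With $\chi=(W-yW')e^{-y^2/2}$ we also have
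$$(m/y)'=-y^{-2}e^{y^2/2},\qquad(W/y)'=-y^{-2}e^{y^2/2}\chi,\qquad\chi'=-2yWe^{-y^2/2}.\tag{5}$$
Thus $\chi$ strictly increases on $(-\infty,0]$ and strictly decreases on $[0,\infty)$, and both $y_\pm(q)$ decrease in $q$.

Let $\Psi(q)$ be the expression minimized in the theorem. By (5), $\Psi'=\chi(y_+)-\chi(y_-)$, which is increasing. Also $\Psi\to\infty$ as $q\to\pm\infty$, because then $y_\pm\to0$. So the minimum exists. If $p_+=p_-=p$, then $\Psi$ is even, the minimizer is $q=0$, and $\kappa=y_0\varphi(y_0)/(2p)$.

Fix the minimizing $q$. Put
$$J=[y_-,y_+],\qquad\chi_0=\chi(y_+)=\chi(y_-),\qquad h=m-qy,\qquad v=\kappa(W-\chi_0h)+ay,$$
where $a$ is chosen so that $v(y_+)=y_+/2$. Since $\kappa\Psi(q)=1$, we also have $v(y_-)=|y_-|/2$. By (5),
$$(v/y)'=\kappa y^{-2}e^{y^2/2}(\chi_0-\chi),\qquad v(0)=\kappa(\chi(0)-\chi_0)>0 .$$
It follows that $v\ge|y|/2$, with equality only at $y_\pm$, where the two graphs are tangent. Also $\mathcal Av=\kappa W$.

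Let $u=v$ on $J$ and $u=|y|/2$ off $J$. Then $u'$ is bounded and Lipschitz, and
$$u\ge|y|/2,\qquad\inf u>0,\qquad\mathcal Au=\kappa W1_J\ \text{ a.e.}\tag{6}$$

### 5.2 The upper bound

We need a likelihood expansion whose error is controlled by the expected stopping time. Put $\Delta_n(\theta)=\log L_n(\theta)-\theta Z_n+n\theta^2/2$.

**Lemma 3.** For each $\varepsilon>0$, $P(|\Delta_\sigma(\theta)|>\varepsilon)\le o(\theta^2)E\sigma$ as $\theta\to0$, uniformly over bounded stopping times $\sigma$.

*Proof.* Let $\omega=\zeta^2\wedge|\theta|^{-1/2}$. On $\{|\xi|\le1/2\}$, an increment of $\Delta$ equals $d'+d''$, where
$$d'=2(\xi-E\xi)-\theta\zeta-\tfrac{\theta^2}4(\omega-E\omega),$$
$$d''=\big(2E\xi+\tfrac{\theta^2}4\big)+\tfrac{\theta^2}4(1-E\omega)+\big(\tfrac{\theta^2}4\omega-\xi^2\big)+\big(2\log(1+\xi)-2\xi+\xi^2\big)1_{\{|\xi|\le1/2\}}.$$

By (3), $\xi^2/\theta^2$ is uniformly integrable. So $P(|\xi|>1/2)$ and $E[|\xi|^3;|\xi|\le1/2]$ are $o(\theta^2)$. Using (3) again, $Ed'=0$, $E(d')^2=o(\theta^2)$ and $E|d''|=o(\theta^2)$. Wald's identities and Markov's inequality bound the probability in the lemma by
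$$\big(P(|\xi|>1/2)+4\varepsilon^{-2}E(d')^2+2\varepsilon^{-1}E|d''|\big)E\sigma .\qquad∎$$

Put $Y_n=Z_n/\sqrt n$. We claim that for each $\varepsilon>0$ there is a constant $B_\varepsilon$ such that every bounded $\tau$ satisfies
$$E[\sqrt\tau\,u(Y_\tau)]\le\kappa\,\mathcal N(\tau)+\varepsilon E\sqrt\tau+B_\varepsilon.\tag{7}$$

Since $\inf u>0$, the term $\varepsilon E\sqrt\tau$ can be absorbed on the left. Since $EZ_\tau^+=\frac12E|Z_\tau|$, (6) and (7) then give $c_*\le\kappa$. They also give $E\sqrt\tau\le C(1+\mathcal N(\tau))$, which extends to all $\tau$ by monotone convergence. Theorem 2(b) then shows that finite cost implies smoothness.

To prove (7), put $J'=[y_--1,y_++1]$ and
$$A_n=n^{-1/2}E[W(Y_n);\,Y_n\in J',\ \tau>n].$$
In the next two steps, all $o(1)$ and $O_\varepsilon(1)$ terms are uniform in $\tau$.

*Step 1: comparison with $\sum A_n$.* Convolve $u$ with a smooth symmetric probability density supported in $[-d,d]$, and call the result $\tilde u$. The convolution of $\mathcal Au$ differs from $\mathcal A\tilde u$ by at most $d\sup|u'|$. For small $d$, therefore,
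$$|\tilde u-u|\le\varepsilon,\qquad\mathcal A\tilde u\le\kappa W1_{J'}+\varepsilon .$$

Set $H(t,x)=\sqrt t\,\tilde u(x/\sqrt t)$. By Taylor's formula, $EH(n+1,x+\zeta)-H(n,x)$ equals
$$\frac1{\sqrt{n+1}}E\Big[\zeta^2\!\int_0^1(1-s)\,\tilde u''\Big(\frac{x+s\zeta}{\sqrt{n+1}}\Big)ds\Big]+\int_n^{n+1}\frac{(\tilde u-y\tilde u')(x/\sqrt t)}{2\sqrt t}\,dt .$$
Both $\tilde u''$ and $\tilde u-y\tilde u'$ are continuous with compact support. By dominated convergence, the display is $n^{-1/2}(\mathcal A\tilde u(x/\sqrt n)+o(1))$, uniformly in $x$. Sum over $1\le n<\tau$ and use $\sum_{n<\tau}n^{-1/2}\le2\sqrt\tau$. This gives
$$E[\sqrt\tau\,u(Y_\tau)]\le\kappa\sum_nA_n+5\varepsilon E\sqrt\tau+O_\varepsilon(1).\tag{8}$$

*Step 2: comparison with the cost.* By (4), there is $M$ such that, for all large $n$ and all $y\in J'$,
$$W(y)\le\varepsilon+\int_{|\lambda|\le M}e^{\lambda y-\lambda^2/2}\,\Pi_n(d\lambda).\tag{9}$$
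The masses $\Pi_n([-M,M])$ are bounded. For $Y_n\in J'$ and $\theta=\lambda/\sqrt n$,
$$e^{\lambda Y_n-\lambda^2/2}\le L_n(\theta)+\big(\max_{J'}e^{y^2/2}\big)\big(1\wedge|\Delta_n(\theta)|\big).$$
Also $\int E[L_n(\theta);\tau>n]\,\Pi(d\theta)\le Q(\tau>n)$.

For each $\varepsilon'>0$, Lemma 3 with $\sigma=\tau\wedge n$ gives, uniformly in $|\theta|\le M/\sqrt n$,
$$E[1\wedge|\Delta_n(\theta)|;\tau>n]\le\varepsilon'P(\tau>n)+o(1/n)E(\tau\wedge n).$$
Taking $\varepsilon'$ small, we obtain for all large $n$
$$A_n\le Q(\tau>n)+2\varepsilon n^{-1/2}P(\tau>n)+\varepsilon n^{-3/2}E(\tau\wedge n).$$
Since $\sum_nn^{-3/2}(\tau\wedge n)\le4\sqrt\tau$, it follows that $\sum A_n\le\mathcal N(\tau)+8\varepsilon E\sqrt\tau+O_\varepsilon(1)$. With (8), and since $\varepsilon$ is arbitrary, this proves (7).

### 5.3 The lower bound

Assume (I).

*Step 1: stopping early under distant parameters.* For $A>0$ put $\bar g_k=\sum_{i\le k}g(X_i)$ and
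$$\sigma_n=\inf\{k\ge1:|\bar g_k|\ge A(nk)^{1/4}\}.$$
For an integer $R\ge1$, the Hájek–Rényi inequality gives
$$P(\sigma_n\le Rn)\le\sum_{k\le Rn}\frac{E|g(X_1)|^2}{A^2\sqrt{nk}}\le\frac{2\sqrt R\,\|g\|_\infty^2}{A^2}.\tag{10}$$
For a bounded stopping time $\rho\le\sigma_n$, Wald's identity and Jensen's inequality give, for $\Pi$-a.e. $\theta$,
$$(|\theta|\wedge1)E_\theta\rho\le E_\theta|\bar g_\rho|\le(A+\|g\|_\infty)(nE_\theta\rho)^{1/4}.$$
So $E_\theta\rho=O_A\big(n^{1/3}(|\theta|\wedge1)^{-4/3}\big)$. Since $\Pi([-x,x])\le Cx$ for all $x>0$, we get for every $M>0$
$$\int_{|\theta|>M/\sqrt n}E_\theta\rho\;\Pi(d\theta)=O_A\big(M^{-1/3}\sqrt n+n^{1/3}\big).\tag{11}$$

*Step 2: a Brownian rule.* Let $B$ be standard Brownian motion. In this step $Y_t=B_t/\sqrt t$. Put $e(t)=\max(t^{1/4},t^{1/2})$. For $0<\eta<1$ and an integer $R\ge2$, define
$$T=R\wedge\inf\{t\ge\eta:B_t/e(t)\notin(y_-,y_+)\},\qquad\Gamma=\int_1^Rt^{-1/2}E[W(Y_t);T>t]\,dt .$$
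The constants $C,c_1,c_2>0$ below do not depend on $R$ or $\eta$.

With positive probability, $B_t/t^{1/4}\in\frac12J$ for all $0<t\le1$. This follows from the law of the iterated logarithm near $0$ and independence of increments afterwards. Thus $c_1\le E[h(B_1);T>1]\le C$.

Since $\mathcal Ah=0$ and $h(y_\pm)=0$, optional stopping gives, for $1\le t<R$,
$$\sqrt t\,E[h(Y_t);T>t]=E[h(B_1);T>1]=E[\sqrt T\,h(Y_T);T>1].$$
On $J$ we have $h\le CW$, so $\Gamma\ge c_2\log R$.

On $J$ we also have $v-|y|/2\le Ch$. Indeed, the left side is Lipschitz and vanishes at the endpoints, while $h$ is concave and positive inside. By Itô's formula,
$$E[\sqrt T\,v(Y_T);T>1]=E[v(B_1);T>1]+\kappa\Gamma\ge\kappa\Gamma.$$
Therefore
$$EB_T^+=\tfrac12E|B_T|\ge\kappa\Gamma-C.\tag{12}$$

Let $P^\lambda$ be the law of Brownian motion with drift $\lambda$. For $\eta\le t\le1$,
$$\int P^\lambda(T>t)\,d\lambda\le\int P(B_t+\lambda t\in t^{1/4}J)\,d\lambda=|J|\,t^{-3/4}.$$
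For $t\ge1$, the Cameron–Martin formula and (4) give $\int P^\lambda(T>t)p(\lambda)d\lambda=t^{-1/2}E[W(Y_t);T>t]$. Integrating over $t$,
$$\int_{|\lambda|\le M}E^\lambda T\;p(\lambda)\,d\lambda\le\Gamma+C(1+M\eta).\tag{13}$$

*Step 3: return to discrete time.* Put
$$\tau_n=Rn\wedge\inf\Big\{k\ge\eta n:\frac{Z_k}{\sqrt n\,e(k/n)}\notin(y_-,y_+)\Big\},\qquad\rho_n=\tau_n\wedge\sigma_n .$$
The boundaries are Lipschitz on $[\eta,R]$, so Brownian motion a.s. crosses them immediately after touching them. Donsker's theorem thus gives $(\tau_n/n,Z_{\tau_n}/\sqrt n)\Rightarrow(T,B_T)$, jointly with the rescaled path. Since $EZ_{\tau_n}^2\le Rn$, we get $EZ_{\tau_n}^+/\sqrt n\to EB_T^+$. Also
$$E|Z_{\tau_n}-Z_{\rho_n}|\le\big(Rn\,P(\sigma_n\le Rn)\big)^{1/2}.$$

If $\lambda_n\to\lambda$, Lemma 3 gives
$$\log L_{Rn}(\lambda_n/\sqrt n)=\lambda Z_{Rn}/\sqrt n-\lambda^2R/2+o_P(1).$$
By Le Cam's third lemma [12, Theorem 6.6], the limit law under $P_{\lambda_n/\sqrt n}$ is the null limit weighted by $e^{\lambda B_R-\lambda^2R/2}$. Hence $E_{\lambda/\sqrt n}\tau_n/n\to E^\lambda T$ uniformly on $|\lambda|\le M$, and the limit is continuous in $\lambda$.

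Given $R$, choose $A$ so large that the bound in (10) is at most $1/R$. Then choose $M$ so large that the left side of (11) is at most $\sqrt n$ for large $n$. Finally choose $\eta<1/M$. By (12) and (13),
$$\liminf_n\frac{EZ_{\rho_n}^+}{\sqrt n}\ge\kappa\Gamma-C,\qquad\limsup_n\frac{\mathcal N(\rho_n)}{\sqrt n}\le\Gamma+C,$$
with $C$ independent of $R$.

Fix $0\le c<\kappa$. Since $\Gamma\ge c_2\log R$, a sufficiently large $R$ makes $EZ_{\rho_n}^+-c\,\mathcal N(\rho_n)\to\infty$. So $c_*\ge\kappa$, which completes (a).

### 5.4 The remaining cases

For (b), fix any $0<p<\infty$ and construct $W,u,\kappa$ from $p_+=p_-=p$. Since $\Pi_n([-1,1])\to\infty$, for large $n$ there is a measure $\Pi_n'\le\Pi_n$ on $[-1,1]$ with any prescribed total mass. A sufficiently large fixed mass gives (9) with $\Pi_n'$ in place of $\Pi_n$. Section 5.2 then applies unchanged and gives smoothness and $c_*\le y_0\varphi(y_0)/(2p)$. Let $p\to\infty$.

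For (c), take $\rho_n=n\wedge\sigma_n$. By (10) and the central limit theorem, a large fixed $A$ gives $EZ_{\rho_n}^+\ge\sqrt n/4$ for large $n$. For each $M$, $n\Pi(|\theta|\le M/\sqrt n)=o(\sqrt n)$. Together with (11), this gives $\mathcal N(\rho_n)=o(\sqrt n)$. Hence $c_*=\infty$. ∎

## 6. Proof of Theorem 4

Here $Z_n=\sum_{i\le n}X_i$ and $W(y)=\sqrt r\,e^{y^2/2}$. By Theorem 3, every test of finite cost belongs to $\mathcal T$, and
$$c_*=\kappa=y_0e^{-y_0^2/2}/(2\sqrt r).$$
Put $t_n=n+r$, and write $[F]_n=\sqrt{t_n}\,F(Z_n/\sqrt{t_n})$ for a function $F$. A Gaussian integral gives $[W]_n=t_nw_n$.

We use three martingale facts.

- Since $w$ is a martingale, so is $[W]_n-C_n$.
- The process $[m]_n$ is a martingale. Indeed, embed $Z$ in a Brownian motion. Since $\mathcal Am=0$, the continuous-time version of $[m]$ is a local martingale. L'Hôpital's rule gives $m=o(W)$ at infinity, so on bounded time intervals it is dominated by a multiple of the continuous-time martingale $w$. Consequently $[v]_n-\kappa C_n$ is also a martingale.
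- The process $[u]_n-\kappa C_n$ is a supermartingale. Indeed, Itô's formula and (6) bound the conditional increment of $[u]$ by $\kappa\int_0^1E[w_{n+s}|\mathcal F_n]\,ds=\kappa w_n$.

It follows that $D_n=[v-u]_n$ is a nonnegative submartingale.

Below, constants depend only on $r$. Since $v>u$ off $J$ and $v/W\to\kappa$ at infinity,
$$W\le C(v-u)\quad\text{for }|y|\ge2y_0.\tag{14}$$
Using also $m(0)=1$ and $|m|\le CW$, we obtain constants $C,C'$ with
$$W\le Cm+C'(|y|+v-u)\quad\text{on }\mathbb R.\tag{15}$$

**Claim.** For all sufficiently large $b$, every $x\in\mathbb R$ and every bounded $\tau\ge2$,
$$\Xi:=E[G_\tau-\kappa(C_\tau-C_1)\mid X_1=x]-G_1\le-\kappa w_1/2 .$$

*Proof.* All expectations in this proof are conditional on $X_1=x$. Note that $|x|$, $|[m]_1|$ and $[v]_1$ are at most $Cw_1$. Suppose that $\Xi>-\kappa w_1/2$.

*Step 1: the cost up to time about $b^2$ is bounded.* We have
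$$G_\tau=Z_\tau^+-(Z_\tau^+\wedge b),\qquad EZ_\tau^+\le E[u]_\tau+x/2,\qquad\kappa E(C_\tau-C_1)=E[v]_\tau-[v]_1.$$
So $\Xi\le[v]_1+x/2-E[D_\tau+(Z_\tau^+\wedge b)]$, and hence
$$E[D_\tau+(Z_\tau^+\wedge b)]\le Cw_1.\tag{16}$$

The process $F_n=b\sinh(Z_n^+/b)\,e^{-t_n/(2b^2)}$ is the positive part of a martingale, and so is a submartingale. It satisfies
$$F_n\le C\big(D_n+(Z_n^+\wedge b)\big).\tag{17}$$
To check this, put $y=Z_n/\sqrt{t_n}$ and $\lambda=\sqrt{t_n}/b$. Since $\sinh z\le(z\wedge1)e^z$ for $z\ge0$, we have $F_n\le(Z_n^+\wedge b)e^{\lambda y-\lambda^2/2}$. This gives (17) for $y\le2y_0$. For $y>2y_0$, the bound is at most $\sqrt{t_n}\,e^{y^2/2}$ if $\lambda\ge1$, and at most $\sqrt{t_n}\,ye^y$ if $\lambda<1$. Both are at most $CD_n$ by (14).

Let $k$ be a positive integer with $t_k\le b^2$. Then $Z_{\tau\wedge k}^+\le e^{1/2}F_{\tau\wedge k}$. The submartingale property, (16) and (17) bound both $EZ_{\tau\wedge k}^+$ and $ED_{\tau\wedge k}$ by $Cw_1$. Hence also $E|Z_{\tau\wedge k}|=2EZ_{\tau\wedge k}^+-x\le Cw_1$.

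Put $a_n=E[w_n;\tau>n]$. By (15) and the martingale property of $[m]$,
$$\sum_{n=1}^{k-1}a_n=E[W]_{\tau\wedge k}-[W]_1\le A'w_1,\tag{18}$$
where $A'$ depends only on $r$.

*Step 2: the gain does not pay for the second observation.* For $n\ge2$, on $\{\tau>n\}$, the supermartingale property gives
$$E[G_\tau-\kappa(C_\tau-C_n)|\mathcal F_n']\le[u]_n+Z_n/2\le A''t_nw_n,$$
where $A''$ depends only on $r$. Since $EG_{\tau\wedge n}\le EG_n$ and $C_{\tau\wedge n}-C_1\ge w_1$,
$$\Xi\le(EG_n-G_1)-\kappa w_1+A''t_na_n.\tag{19}$$

Choose $k$, depending only on $r$, with $\sum_{n=2}^{k-1}\kappa/(4A''t_n)>A'$. If $b^2\ge t_k$, then (18) gives some $n\in[2,k-1]$ with $A''t_na_n\le\kappa w_1/4$.

For this $n$, with $\zeta$ standard normal,
$$EG_n-G_1\le E(\sqrt k\,\zeta-|x-b|)^+.$$
For large $b$ this is at most $\kappa w_1/4$, uniformly in $x$. Indeed, for $x\le b/2$ it tends to $0$ uniformly, while $w_1\ge\sqrt{r/t_1}$. For $x>b/2$ it is at most $\sqrt k$, while $w_1\to\infty$ uniformly.

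Now (19) gives $\Xi\le-\kappa w_1/2$, a contradiction. This proves the claim.

Let $\alpha$ be so small that the claim holds for $b=\Phi^{-1}(1-\alpha)$, and take $c=\kappa$. Then $K_1\le G_1-\kappa w_1/2<G_1$. So every $(b,\kappa)$-generated test has $\tau=1$, and
$$\Lambda(b,\kappa)=EG_1-\kappa=\varphi(b)-b\alpha-\kappa .$$
By (2), $S(\alpha,N)\le\varphi(b)+\kappa(N-1)$.

Conversely, the test that stops at time $1$ and rejects when $X_1>b$ gives $S(\alpha,1)\ge\varphi(b)$. Theorem 1(a) then gives $S(\alpha,N)\ge\varphi(b)+\kappa(N-1)$.

This proves the formula and shows that $(b,\kappa)$ is a minimizing pair in Theorem 1(c). An LMP test would therefore have both $\tau=1$ and $\mathcal N(\tau)=N>1$, which is impossible. ∎
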